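\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{remark}{Remark}
\newtheorem*{condD}{Condition $\mathcal D(x_n;K_n)$}
\newtheorem*{condL}{Condition $\mathcal D^\ell(x_n;k_n;\theta)$}
\newtheorem*{condS}{Condition $\mathcal D^*(x_n;K_n)$}

\newcommand{\NN}{\mathbb N}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cn}{\boldsymbol c_n}
\newcommand{\tn}{\boldsymbol t_n}
\newcommand{\gn}{\boldsymbol\gamma_n}
\DeclareMathOperator{\Cov}{Cov}

\title{Extremal clusters of spatial random fields\\
through a single covariance bound}
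\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorems of R{\o}nn-Nielsen and Stehr for
the extremes of a stationary random field on expanding unions of convex bodies.
Their mixing condition bounds the covariance between one block of the lattice
and the generating function of the other blocks. This bound yields the limit
law of the maximum and the Poisson limits of both cluster counting processes,
rescaled or not. A discrete Mecke formula then gives the mean cluster size.
The whole argument takes place on one grid, and no hypothesis is added.

\medskip\noindent
\emph{Keywords:} random fields; extremal index; clusters of exceedances;
Poisson approximation; generating functions.
\end{abstract}

%----------------------------
\section{Introduction}
%----------------------------

This paper is about the high values of a stationary field $(\xi_v)_{v\in\Zd}$
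on large index sets $D_n$, each consisting of the lattice points in a union of
convex bodies. Its purpose is to prove the main results of R{\o}nn-Nielsen and
Stehr \cite{RS} by a simpler method. The theory for $d=1$ goes back to
\cite{Leadbetter,OBrien,HHL}, and maxima over boxes in $\Zd$ are treated
in \cite{Soja}.

The first result concerns the maximum. Suppose that a mixing condition holds at
the levels $x_n$ and that $|D_n|\PP(\xi_0>x_n)$ is bounded. Then
\begin{equation}\label{eq:intro1}
 \PP\Bigl(\max_{v\in D_n}\xi_v\le x_n\Bigr)
 =\exp\Bigl(-|D_n|\,\PP\bigl(\max_{v\in A_n}\xi_v\le x_n<\xi_0\bigr)\Bigr)+o(1),
\end{equation}
where $A_n$ is one half of a box centered at the origin. Under a local
condition with parameter $\theta\in(0,1]$ one obtains, without assuming
boundedness in advance,
\[
 |D_n|\PP(\xi_0>x_n)\to\tau
 \quad\Longleftrightarrow\quad
 \PP\Bigl(\max_{v\in D_n}\xi_v\le x_n\Bigr)\to e^{-\theta\tau}.
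\]
The second and central result concerns index sets obtained by stretching a fixed
set $C$. The exceedances of $x_n$ are grouped into clusters, either by the
blocks of a grid or by their mutual distances. In both cases the rescaled
cluster positions converge to a Poisson process on $C$ with intensity
$\theta\tau$. These are Theorems~3.3, 4.1 and 4.2 of \cite{RS}. We prove them in
full, together with the results of that paper on mean cluster sizes, on counts
in varying subsets of $D_n$, and on the case $\theta=1$.

The proofs in \cite{RS} pass through several auxiliary scales. One inequality in
\eqref{eq:intro1} is taken from the proof of \cite[Theorem~3.1]{Soja}, which
follows \cite{OBrien} in comparing two block sizes. The Poisson limit for blocks
comes from Kallenberg's criterion, after the theorem on maxima has been applied
to unions of boxes. The clusters defined by distance, and their sizes, require a
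cover by overlapping boxes and an iterated limit. A further grid and another
iterated limit handle varying subsets of $D_n$. The later paper \cite{SR} has
related limits for stochastic volatility fields, under different hypotheses
involving regular variation and strong mixing.

We replace these steps by one inequality. Let $\eta_z$ indicate that block
number $z$ contains an exceedance, and let $D_n$ consist of about $k_n$ blocks.
Then, uniformly in $s_w\in[0,1]$,
\begin{equation}\label{eq:intro2}
 \Cov\Bigl(\eta_z,\prod_{w\ne z}(1-s_w\eta_w)\Bigr)=o(1/k_n).
\end{equation}
Indeed, the left side is affine in each $s_w$, and for $s_w\in\{0,1\}$ it is
essentially the quantity controlled by the mixing condition. Iterating
\eqref{eq:intro2} gives the Poisson generating functional, even for test
functions that vary with $n$. Keeping a single factor shows that two nearby
blocks both contain exceedances with probability $o(1/k_n)$. This identifies the
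exponent in \eqref{eq:intro1}, and it also shows that the two notions of cluster
coincide with probability tending to one.

The limit theorems are due to \cite{RS}, and the individual tools below also
have a history. Trimming blocks to separate them is classical
\cite{Leadbetter}. Representing a cluster by its last exceedance is the device
of \cite{OBrien,Soja}; the word \emph{anchor} comes from \cite{BP}. Explicit
comparisons of block and run probabilities for $d=1$ appear in \cite{Segers}.
Poisson approximation of blocks by Laplace functionals, with conditions in the
spirit of \cite{AGG}, is developed in \cite{BP}. Our use of affinity is a form
of the familiar fact that a generating functional is the void probability of a
thinned process, and Lemma~\ref{lem:mecke} imitates the Mecke equation; see
\cite{LP} for thinning and for that equation. The contribution here is the
observation that \eqref{eq:intro2} makes all auxiliary scales unnecessary. From
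outside we use only textbook facts: the separation of a point from a convex
body, the Laplace functional of a Poisson process, and the continuity theorems
for Laplace transforms and generating functions.

Section~\ref{sec:geo} sets up the grid. Section~\ref{sec:max} proves the
covariance bound and the theorem on maxima, and Section~\ref{sec:count} proves
the Poisson limits. Cluster sizes, counts on the original scale and the case
$\theta=1$ follow in Sections~\ref{sec:size}--\ref{sec:one}. The appendix
contains an elementary count of boundary cells, which takes the place of the
intrinsic volumes used in \cite{RS}.

%----------------------------
\section{Geometric setting and preliminaries}\label{sec:geo}
%----------------------------

Depending on its argument, $|\cdot|$ denotes Euclidean length, volume or
cardinality, while $\|\cdot\|$ is the maximum norm. Products, quotients and
$o(\cdot)$ relations between vectors are read coordinatewise. A convex body is a
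compact convex set with interior points. Limits are taken as $n\to\infty$, and
all statements are for sufficiently large $n$. The following is Assumption~2.2
of \cite{RS}.

\begin{assumption}\label{ass:geo}
We have $D_n=C_n\cap\Zd$, where $C_n$ is a union of $p$ convex bodies and $p$ is
fixed. There are vectors $\cn=(c_{n,1},\dots,c_{n,d})$ with positive entries
tending to infinity, and a constant $c$, such that
$c_{n,1}\cdots c_{n,d}\sim|C_n|$ and $C_n\subseteq\cn[-c,c]^d$.
\end{assumption}

Let $k_n\to\infty$ be integers with $k_n^{1/d}=o(c_{n,i})$ for each $i$, and let
$\tn$ have entries $t_{n,i}=\lfloor c_{n,i}/k_n^{1/d}\rfloor$. Suppressing $n$,
define the \emph{cells} and the \emph{blocks}
\[
 I_z=\tn\bigl(z+[0,1)^d\bigr),\qquad J_z=I_z\cap\Zd,\qquad z\in\Zd .
\]
Thus $|J_z|=|I_z|\sim|C_n|/k_n$. Put
\[
 P_n=\{z:I_z\subseteq C_n\},\qquad Q_n=\{z:I_z\cap C_n\ne\emptyset\},\qquad
 K_n=\Zd\cap\cn[-c,c]^d ,
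\]
where, as in \cite{RS}, $c$ is taken so large that $J_z\subseteq K_n$ for all
$z\in Q_n$. A set \emph{cuts} a cell if it meets the cell without containing it.
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:geo}
Under Assumption~\ref{ass:geo}, a union of $r$ convex bodies cuts
$O(rk_n^{1-1/d})$ of the cells $I_z$, $z\in Q_n$, uniformly in the choice of
bodies. Moreover,
\[
 |P_n|\sim|Q_n|\sim k_n\qquad\text{and}\qquad |D_n|\sim k_n|J_0| .
\]
\end{lemma}

%----------------------------
\section{Distribution of the maximum}\label{sec:max}
%----------------------------

Let $(\xi_v)_{v\in\Zd}$ be stationary and let $(x_n)$ be a real sequence. Write
$M(A)=\max_{v\in A}\xi_v$, with $M(\emptyset)=-\infty$, and call $v$ an
\emph{exceedance} if $\xi_v>x_n$. Sets $A$ and $B$ are
\emph{$\boldsymbol\gamma$-separated} if $|(a-b)/\boldsymbol\gamma|>1$ for all
$a\in A$ and $b\in B$. Fix a translation invariant total order $\preceq$ on
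$\Zd$ and set
\[
 A_n=\{v\in\Zd\cap\tn[-1,1]^d:0\prec v\}.
\]
Three probabilities occur throughout:
\[
 \pi_n=\PP(\xi_0>x_n),\qquad q_n=\PP(M(J_0)>x_n),\qquad
 a_n=\PP(M(A_n)\le x_n<\xi_0).
\]
The mixing condition and the local condition of \cite{RS} are as follows.

\begin{condD}
There are increasing positive vectors $\gn=o(\cn)$ and numbers $\alpha_n\to0$
such that
\[
 \bigl|\PP(M(A\cup B)\le x_n)-\PP(M(A)\le x_n)\PP(M(B)\le x_n)\bigr|\le\alpha_n
\]
whenever $A,B\subseteq K_n$ are $\gn$-separated and one of them is a box.
\end{condD}

\begin{condL}
The ratio $a_n/\pi_n=\PP(M(A_n)\le x_n\mid\xi_0>x_n)$ tends to $\theta$.
\end{condL}

The following hypotheses are in force from now on.

\begin{assumption}\label{ass:mix}
Assumption~\ref{ass:geo} and $\mathcal D(x_n;K_n)$ hold, and $k_n\to\infty$,
$k_n\alpha_n\to0$ and $k_n^{1/d}\gn=o(\cn)$.
\end{assumption}

Let $\eta_z=\one\{M(J_z)>x_n\}$, and call $J_z$ \emph{occupied} if $\eta_z=1$.
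The \emph{core} of $J_z$ is the box
\[
 H_z=\{v\in\Zd: z_it_{n,i}+\gamma_{n,i}\le v_i\le
 (z_i+1)t_{n,i}-1-\gamma_{n,i}\text{ for all }i\}.
\]
It is $\gn$-separated from $\Zd\setminus J_z$, and $|H_0|\sim|J_0|$ because
$\gn=o(\tn)$. Errors will be measured by
\[
 \varepsilon_n=\alpha_n+|J_0\setminus H_0|\pi_n,\qquad
 \delta_n=\varepsilon_n+q_n^2 .
\]
Since $q_n\le|J_0|\pi_n$ and $|J_0|\sim|D_n|/k_n$, we have
\begin{equation}\label{eq:small}
 k_n\delta_n\to0\qquad\text{whenever $|D_n|\pi_n$ is bounded.}
\end{equation}

\begin{lemma}\label{lem:cov}
Let $S$ be a set of indices whose blocks lie in $K_n$, and let $s_w\in[0,1]$ for
$w\in S$. For every $z\in S$,
\begin{equation}\label{eq:cov}
 \Bigl|\Cov\Bigl(\eta_z,\prod_{w\in S\setminus\{z\}}(1-s_w\eta_w)\Bigr)\Bigr|
 \le\varepsilon_n .
\end{equation}
Consequently,
\begin{equation}\label{eq:pair}
 \PP(\eta_z=\eta_w=1)\le\delta_n\qquad\text{for distinct }z,w\in S,
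\end{equation}
and
\begin{equation}\label{eq:gen}
 \Bigl|\EE\prod_{w\in S}(1-s_w\eta_w)-\exp\Bigl(-q_n\sum_{w\in S}s_w\Bigr)\Bigr|
 \le|S|\delta_n .
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be the product in \eqref{eq:cov}. The covariance is affine in each
$s_w$, so its modulus attains its maximum with all $s_w\in\{0,1\}$. In that case
$W=\one\{M(B)\le x_n\}$ for some $B\subseteq K_n\setminus J_z$. Write
$\eta_z=\one\{M(H_z)>x_n\}+\Delta$. By $\mathcal D(x_n;K_n)$, the covariance of
the first term with $W$ has modulus at most $\alpha_n$. Since $\Delta\ge0$ and
$0\le W\le1$, we also have
$|\Cov(\Delta,W)|\le\EE\Delta\le|J_0\setminus H_0|\pi_n$. This
proves \eqref{eq:cov}.

Applying \eqref{eq:cov} to $\{z,w\}$ with $s_w=1$ gives \eqref{eq:pair}. For
general $(s_w)$, \eqref{eq:cov} gives
\[
 \bigl|\EE[(1-s_z\eta_z)W]-e^{-q_ns_z}\EE W\bigr|
 \le\varepsilon_n+|1-q_ns_z-e^{-q_ns_z}|\le\delta_n ,
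\]
and \eqref{eq:gen} follows by induction on $|S|$.
\end{proof}

The bound for pairs is all that is needed to compare $q_n$ with $a_n$.

\begin{lemma}\label{lem:anchor}
We have $0\le q_n-|J_0|a_n\le3^d\delta_n$ and $\PP(M(H_0)>x_n)\ge|H_0|a_n$.
\end{lemma}

\begin{proof}
Call an exceedance $v$ an \emph{anchor} if $v+A_n$ contains no exceedance. Each
site is an anchor with probability $a_n$. If $v\prec v'$ both lie in $J_0$, then
$v'\in v+A_n$, so $J_0$ contains at most one anchor. A set $B\subseteq J_0$
therefore contains an anchor with probability exactly $|B|a_n$. This gives both
lower bounds.

Suppose that $J_0$ is occupied but contains no anchor, and let $v$ be its last
exceedance in the order $\preceq$. Then $v+A_n$ contains an exceedance, which
must lie in a block $J_w$ with $\|w\|=1$. These blocks and $J_0$ lie in $K_n$,
as $\tn=o(\cn)$. By \eqref{eq:pair},
\[
 q_n-|J_0|a_n\le\sum_{\|w\|=1}\PP(\eta_0=\eta_w=1)\le3^d\delta_n . \qedhere
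\]
\end{proof}

The next theorem comprises Lemma~3.2 and Theorem~3.3 of \cite{RS}.

\begin{theorem}\label{thm:max}
Under Assumption~\ref{ass:mix},
\begin{equation}\label{eq:max}
 \PP(M(D_n)\le x_n)\le\exp(-|D_n|a_n)+o(1),
\end{equation}
with equality if $|D_n|\pi_n$ is bounded. If $\mathcal D^\ell(x_n;k_n;\theta)$
holds with $\theta\in(0,1]$, then for every $\tau\in[0,\infty)$,
\[
 |D_n|\pi_n\to\tau\quad\Longleftrightarrow\quad
 \PP(M(D_n)\le x_n)\to e^{-\theta\tau}.
\]
\end{theorem}

\begin{proof}
The cores $H_z$, $z\in P_n$, are mutually separated boxes in $D_n$. Splitting
them off one at a time by $\mathcal D(x_n;K_n)$ and using
Lemma~\ref{lem:anchor}, we get
\[
 \PP(M(D_n)\le x_n)\le\PP(M(H_0)\le x_n)^{|P_n|}+|P_n|\alpha_n
 \le\exp(-|P_n||H_0|a_n)+o(1).
\]
Now $|P_n||H_0|\sim|D_n|$, and $e^{-\lambda y}\to e^{-y}$ uniformly in $y\ge0$
as $\lambda\to1$. This proves \eqref{eq:max}. If $|D_n|\pi_n$ is bounded, then
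\eqref{eq:small}, \eqref{eq:gen} and Lemma~\ref{lem:anchor} give the reverse
inequality:
\[
 \PP(M(D_n)\le x_n)\ge\EE\prod_{z\in Q_n}(1-\eta_z)
 =e^{-|Q_n|q_n}+o(1)=e^{-|D_n|a_n}+o(1).
\]

Finally, let $a_n/\pi_n\to\theta>0$. Either side of the asserted equivalence
forces $|D_n|\pi_n$ to be bounded; for the right side this follows from
\eqref{eq:max}. Hence equality holds in \eqref{eq:max}, and both sides say that
$|D_n|a_n\to\theta\tau$.
\end{proof}

\begin{remark}
Suppose that $|D_n|\pi_n\to\tau\in(0,\infty)$ and let $\theta\in[0,1]$. Equality
in \eqref{eq:max} shows that $\PP(M(D_n)\le x_n)\to e^{-\theta\tau}$ exactly
when $\mathcal D^\ell(x_n;k_n;\theta)$ holds. This is the characterization of
the extremal index in \cite[Theorem~3.6]{RS}.
\end{remark}

%----------------------------
\section{The two cluster counting processes}\label{sec:count}
%----------------------------

The remaining results share the following hypotheses, as they do in \cite{RS}.

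\begin{assumption}\label{ass:count}
Assumption~\ref{ass:mix} holds with $C_n=\cn C$, where $C$ is a fixed finite
union of convex bodies and $|C|=1$. Condition $\mathcal D^\ell(x_n;k_n;\theta)$
holds with $\theta\in(0,1]$, and $|D_n|\pi_n\to\tau\in(0,\infty)$.
\end{assumption}

By Lemma~\ref{lem:geo}, \eqref{eq:small} and Lemma~\ref{lem:anchor}, we then have
\begin{equation}\label{eq:rates}
 k_n|J_0|\pi_n\to\tau,\qquad k_n\delta_n\to0,\qquad k_nq_n\to\theta\tau .
\end{equation}

Let $y_z=\tn z/\cn$ be the rescaled corner of $J_z$, and put
$Q_n^-=\{z:y_z\in C\}$, so that $P_n\subseteq Q_n^-\subseteq Q_n$. The first
process has one point for each occupied block:
\[
 \Xi_n=\{z\in Q_n^-:\eta_z=1\},\qquad
 N_n(A)=|\{z\in\Xi_n:y_z\in A\}|,\quad A\subseteq C .
\]
For the second, let $\Phi_n$ consist of the points $v/\cn$, where $v$ runs
through the exceedances in $\bigcup_{z\in Q_n^-}J_z$. Join two points of
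$\Phi_n$ if their distance is at most $\rho_n=\sqrt d\,k_n^{-1/d}$, and call the
connected components \emph{clusters}. Select one point from each cluster, and
let $\tilde N_n(A)$ count the selected points in $A\subseteq C$. In \cite{RS}
the point nearest the mean of the cluster is selected, but any measurable rule
will do.

Call a subset of $Q_n^-$ \emph{sparse} if it is contained in $P_n$ and any two
distinct members $z,w$ satisfy $\|z-w\|>2d$. Let $\Omega_n$ be the event that
$\Xi_n$ is sparse.

\begin{lemma}\label{lem:sparse}
Under Assumption~\ref{ass:count}, $\PP(\Omega_n)\to1$. On $\Omega_n$ the
clusters are exactly the sets $\Phi_n\cap(J_z/\cn)$, $z\in\Xi_n$, and they all
lie in $C$.
\end{lemma}

\begin{proof}
By \eqref{eq:pair}, \eqref{eq:rates} and Lemma~\ref{lem:geo},
\[
 \PP(\Omega_n^c)\le|Q_n\setminus P_n|\,q_n+(4d+1)^d|Q_n|\,\delta_n\to0 .
\]
The sides of a rescaled cell $I_z/\cn$ have lengths between
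$\frac12k_n^{-1/d}$ and $k_n^{-1/d}$. So two points of the same rescaled cell
are within distance $\rho_n$. If $\|z-w\|>2d$, then points of $J_z/\cn$ and
$J_w/\cn$ are more than $d\,k_n^{-1/d}\ge\rho_n$ apart. Lastly,
$I_z/\cn\subseteq C$ for $z\in P_n$.
\end{proof}

As $C$ is compact, convergence in distribution in the vague topology,
$N_n\xrightarrow{vd}N$, means that $\int f\,dN_n$ converges in distribution to
$\int f\,dN$ for every continuous $f:C\to[0,\infty)$; see
\cite[Theorem~4.11]{Kallenberg}. We now prove Theorems~4.1 and~4.2 of \cite{RS}.

\begin{theorem}\label{thm:poisson}
Under Assumption~\ref{ass:count}, $N_n\xrightarrow{vd}N$ and
$\tilde N_n\xrightarrow{vd}N$, where $N$ is the Poisson process on $C$ with
constant intensity $\theta\tau$.
\end{theorem}

\begin{proof}
Let $f:C\to[0,\infty)$ be continuous. Apply \eqref{eq:gen} with $S=Q_n^-$ and
$s_z=1-e^{-f(y_z)}$. By \eqref{eq:rates},
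\[
 \EE e^{-\int f\,dN_n}
 =\exp\Bigl(-q_n\sum_{z\in Q_n^-}\bigl(1-e^{-f(y_z)}\bigr)\Bigr)+o(1)
 \to\exp\Bigl(-\theta\tau\int_C\bigl(1-e^{-f(y)}\bigr)dy\Bigr).
\]
The last step is the convergence of a Riemann sum: the cells $I_z/\cn$,
$z\in P_n$, have volume asymptotic to $1/k_n$, have diameter at most $\rho_n$
and fill $C$ up to volume $o(1)$, and there are only $o(k_n)$ other terms. The
limit equals $\EE e^{-\int f\,dN}$. Applying this to all positive multiples of
$f$ gives $N_n\xrightarrow{vd}N$.

On $\Omega_n$, Lemma~\ref{lem:sparse} shows that $\tilde N_n$ arises from $N_n$
by moving each point a distance of at most $\rho_n$ inside $C$. On that event,
\[
 \Bigl|\int f\,d\tilde N_n-\int f\,dN_n\Bigr|
 \le N_n(C)\sup_{y,y'\in C,\ |y-y'|\le\rho_n}|f(y)-f(y')| .
\]
The right side tends to zero in mean, since $f$ is uniformly continuous and
$\EE N_n(C)=|Q_n^-|q_n$ is bounded. Hence $\tilde N_n\xrightarrow{vd}N$.
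\end{proof}

%----------------------------
\section{Mean size of a cluster}\label{sec:size}
%----------------------------

Let $Y_z$ be the number of exceedances in $J_z$. When $\tilde N_n(C)>0$, let
$\mathcal C$ be drawn uniformly, given the field, from the clusters counted by
$\tilde N_n$. We shall use one more mixing condition.

\begin{condS}
There are numbers $\tilde\alpha_n=o(\pi_n)$ such that
\[
 \bigl|\PP(\{\xi_v>x_n\}\cap\mathcal B)-\pi_n\PP(\mathcal B)\bigr|
 \le\tilde\alpha_n
\]
whenever $\{v\}$ and $B$ are $\gn$-separated subsets of $K_n$ and the event
$\mathcal B$ is determined by the set of exceedances in $B$.
\end{condS}

This is the second of the two requirements that make up condition
$\overline{\mathcal D}(x_n;k_n;K_n)$ in \cite{RS}. The first will not be needed.
Nothing is lost by using the same $\gn$ in $\mathcal D$ and $\mathcal D^*$,
since two such sequences can be replaced by their coordinatewise maximum.

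The condition implies that weighting by $Y_z$ just adds the index $z$ to $\Xi_n$.

\begin{lemma}\label{lem:mecke}
Under Assumption~\ref{ass:count} and $\mathcal D^*(x_n;K_n)$,
\[
 k_n\,\EE[Y_z\,g(\Xi_n)]=\tau\,\EE g(\Xi_n\cup\{z\})+o(1),
\]
uniformly in $z\in Q_n^-$ and in functions $g$ from the subsets of $Q_n^-$
to $[0,1]$.
\end{lemma}

\begin{proof}
Put $W=g(\Xi_n\cup\{z\})$. Then $Y_zg(\Xi_n)=Y_zW$, and $W$ is determined by the
exceedances in $K_n\setminus J_z$. Writing $W=\int_0^1\one\{W>u\}\,du$, we see
that $|\Cov(\one\{\xi_v>x_n\},W)|\le\tilde\alpha_n$ for $v\in H_z$. For the
other $v\in J_z$ the trivial bound is $\pi_n$. Summing over $v$,
\[
 |\Cov(Y_z,W)|\le|J_0|\tilde\alpha_n+|J_0\setminus H_0|\pi_n=o(1/k_n).
\]
It remains to note that $k_n\EE Y_z=k_n|J_0|\pi_n\to\tau$.
\end{proof}

Theorem~5.1 of \cite{RS} is obtained from the next result by taking
$\mathcal L$ to be a singleton or all of $\NN=\{1,2,\dots\}$.

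\begin{theorem}\label{thm:size}
Under Assumption~\ref{ass:count}, $\EE(Y_0\mid Y_0>0)\to1/\theta$. If
$\mathcal D^*(x_n;K_n)$ also holds, then for every nonempty
$\mathcal L\subseteq\NN$,
\begin{gather}
 \max_{z\in Q_n^-}
 \bigl|\EE(Y_z\mid Y_z>0,\ N_n(C)\in\mathcal L)-1/\theta\bigr|\to0,
 \label{eq:size1}\\
 \EE\bigl(|\mathcal C|\bigm|\tilde N_n(C)\in\mathcal L\bigr)\to1/\theta .
 \label{eq:size2}
\end{gather}
\end{theorem}

\begin{proof}
The first claim follows from \eqref{eq:rates}, as
$\EE(Y_0\mid Y_0>0)=|J_0|\pi_n/q_n$.

Let $Z$ be Poisson with mean $\theta\tau$. By Theorem~\ref{thm:poisson}, both
$N_n(C)=|\Xi_n|$ and $\tilde N_n(C)$ converge in law to $Z$. For integer-valued
variables this is convergence in total variation. Since $\PP(z\in\Xi_n)=q_n\to0$,
Lemma~\ref{lem:mecke} gives, for every $h:\{0,1,\dots\}\to[0,1]$,
\begin{equation}\label{eq:bias}
 k_n\,\EE[Y_z\,h(|\Xi_n|)]\to\tau\,\EE h(Z+1)
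 \qquad\text{uniformly in }z\in Q_n^- .
\end{equation}
Next, divide \eqref{eq:cov} by $q_n$, taking $S=Q_n^-$ and all $s_w=1-s$ with
$0<s<1$. Along any sequence $z=z_n\in Q_n^-$ we find
\[
 \EE\bigl(s^{|\Xi_n|-1}\bigm|\eta_z=1\bigr)
 =\EE s^{|\Xi_n\setminus\{z\}|}+O(\varepsilon_n/q_n)\to\EE s^Z .
\]
The continuity theorem now gives
$k_n\PP(Y_z>0,\,|\Xi_n|\in\mathcal L)\to\theta\tau\,\PP(Z+1\in\mathcal L)>0$.
This is uniform in $z$ because the sequence was arbitrary. Dividing
\eqref{eq:bias}, with $h=\one_{\mathcal L}$, by this relation
proves \eqref{eq:size1}.

For \eqref{eq:size2}, let $T_n=\sum_{z\in Q_n^-}Y_z=|\Phi_n|$. By
Lemma~\ref{lem:mecke},
\[
 \EE[T_n;\Omega_n^c]
 =\frac{\tau}{k_n}\sum_{z\in Q_n^-}\PP(\Xi_n\cup\{z\}\text{ is not sparse})+o(1)
 \to0,
\]
because each term with $z\in P_n$ is at most $\PP(\Omega_n^c)+(4d+1)^dq_n$ and
there are $o(k_n)$ other terms. Put $h(j)=1/j$ for $j\in\mathcal L$ and $h(j)=0$
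otherwise. Given the field, the mean of
$|\mathcal C|\,\one\{\tilde N_n(C)\in\mathcal L\}$ equals $T_nh(|\Xi_n|)$ on
$\Omega_n$, by Lemma~\ref{lem:sparse}. Off $\Omega_n$, both quantities lie in
$[0,T_n]$. Summing \eqref{eq:bias} over $z$ therefore yields
\[
 \EE[\,|\mathcal C|;\tilde N_n(C)\in\mathcal L\,]
 =\EE[T_nh(|\Xi_n|)]+o(1)
 \to\tau\sum_{j\in\mathcal L}\frac{\PP(Z=j-1)}{j}
 =\frac{\PP(Z\in\mathcal L)}{\theta}.
\]
Since $\PP(\tilde N_n(C)\in\mathcal L)\to\PP(Z\in\mathcal L)>0$, this
proves \eqref{eq:size2}.
\end{proof}

%----------------------------
\section{Cluster counts on the original scale}\label{sec:orig}
%----------------------------

For $B\subseteq D_n$, let $L_n(B)=N_n(B/\cn)$ and
$\tilde L_n(B)=\tilde N_n(B/\cn)$. Because \eqref{eq:gen} is uniform in $(s_w)$,
it makes no difference that $B$ may change shape with $n$. The following
contains Theorem~6.1 of \cite{RS}, where each sequence $(B_n^g)$ is required to
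satisfy all of Assumption~\ref{ass:geo}.

\begin{theorem}\label{thm:orig}
Let Assumption~\ref{ass:count} hold. Let $B_n^1,\dots,B_n^G$ be disjoint subsets
of $D_n$ of the form $B_n^g=U_n^g\cap\Zd$, where $U_n^g$ is a union of a bounded
number of convex bodies, and suppose that $|B_n^g|/|D_n|\to b_g$. Then
$(L_n(B_n^g))_{g\le G}$ and $(\tilde L_n(B_n^g))_{g\le G}$ both converge in
distribution to a vector of independent Poisson variables with means
$b_g\theta\tau$.
\end{theorem}

\begin{proof}
Let $R_n$ be the set of $z\in Q_n$ for which some $U_n^g$ cuts $I_z$. By
Lemma~\ref{lem:geo}, $|R_n|=o(k_n)$. For $z\notin R_n$, each $B_n^g$ either
contains $J_z$ or misses it. Hence the disjoint sets
$S_g=\{z:\tn z\in B_n^g\}\subseteq Q_n^-$ satisfy
$|S_g|=|B_n^g|/|J_0|+o(k_n)$, and so $|S_g|q_n\to b_g\theta\tau$. As
$L_n(B_n^g)=\sum_{z\in S_g}\eta_z$, inequality \eqref{eq:gen} gives
\[
 \EE\prod_{g=1}^G(1-s_g)^{L_n(B_n^g)}\to\prod_{g=1}^Ge^{-b_g\theta\tau s_g},
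 \qquad s_1,\dots,s_G\in[0,1].
\]
This proves the claim for $L_n$. By Lemma~\ref{lem:sparse}, the two vectors
agree on $\Omega_n\cap\{\Xi_n\cap R_n=\emptyset\}$, an event of probability at
least $\PP(\Omega_n)-|R_n|q_n\to1$.
\end{proof}

%----------------------------
\section{The case $\theta=1$}\label{sec:one}
%----------------------------

For $A\subseteq C$, let $\overline N_n(A)$ be the number of exceedances $v$ with
$v/\cn\in A$. The results of \cite[Section~7]{RS} reduce to the following
observation.

\begin{corollary}
If Assumption~\ref{ass:count} holds with $\theta=1$, then
$\PP(\overline N_n=\tilde N_n)\to1$. Thus Theorems~\ref{thm:poisson}
and~\ref{thm:orig} also hold for counts of individual exceedances. In
particular, the probability that the $j$th largest of $(\xi_v)_{v\in D_n}$ is at
most $x_n$ tends to $e^{-\tau}\sum_{i=0}^{j-1}\tau^i/i!$.
\end{corollary}

\begin{proof}
We have $\PP(Y_z\ge2)\le\EE(Y_z-\eta_z)=|J_0|\pi_n-q_n=o(1/k_n)$ by
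\eqref{eq:rates}. So with probability tending to one, $\Omega_n$ occurs,
$Y_z\le1$ for all $z\in P_n$, and $Y_z=0$ for all $z\in Q_n\setminus P_n$. In
that case Lemma~\ref{lem:sparse} shows that the clusters are the single rescaled
exceedances in $D_n$. The last probability in the statement is
$\PP(\overline N_n(C)\le j-1)$.
\end{proof}

\appendix
%----------------------------
\section{Proof of Lemma~\ref{lem:geo}}\label{app}
%----------------------------

Bounds of this kind are well known; see for instance \cite[Lemma~5.9]{FM}.
Counting boundary cells along diagonals is also a known device, used in
\cite{HY}. We include the argument to keep the paper self-contained.

\begin{proof}
A cell cut by a union is cut by one of its members, so consider a single convex
body $U$. After dividing all sets by $\tn$, the cells are the cubes $z+[0,1)^d$,
and $Q_n\subseteq[-m,m]^d$ for an integer $m=O(k_n^{1/d})$. Let $V$ be the set
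of indices of cells that meet $U$. It consists of the lattice points of the
convex set $U-[0,1)^d$.

Suppose that $U$ cuts $I_z$. Choose $y\in I_z\setminus U$ and a vector $u$ with
$\langle u,y'-y\rangle<0$ for all $y'\in U$. Choose $\sigma\in\{-1,1\}^d$ with
$\sigma_iu_i\ge0$ for all $i$. If $y'\in I_{z+\sigma}$, then $y'_i-y_i$ has the
sign of $\sigma_i$ for each $i$, so $y'\notin U$. Thus $z\in V$ and
$z+\sigma\notin V$. By convexity, each lattice line in direction $\sigma$
contains at most one such $z$. At most $d(2m+1)^{d-1}$ of these lines have a
lattice point in $[-m,m]^d$, because the first such point lies on one of the $d$
faces $z_i=-\sigma_im$. Summing over $\sigma$, we find that $U$ cuts at most
$2^dd(2m+1)^{d-1}=O(k_n^{1-1/d})$ of the cells indexed by $Q_n$.

Applied to $C_n$, this gives $|Q_n|-|P_n|=o(k_n)$. On the original scale, both
$|C_n|$ and $|D_n|$ lie between $|P_n||J_0|$ and $|Q_n||J_0|$. The remaining
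claims follow because $|C_n|\sim k_n|J_0|$.
\end{proof}

\end{document}
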